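\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newenvironment{myproof}{\noindent{\it Proof:\/}}{\hspace*{1em}\hfill$\Box$\vskip 0.1in}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LOT}{\textsf{LOTTERY}}
\newcommand{\EQUI}{\textsf{EQUI}}
\newcommand{\SETF}{\textsf{SETF}}

\title{Non-clairvoyant Scheduling Games with\\ Logarithmic Price of Anarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Selfish players send their jobs to $m$ unrelated machines, each trying to finish as early as possible. Every machine schedules its jobs by a publicly known policy, and the social cost is the makespan. A policy is \emph{non-clairvoyant} if it learns the processing time of a job only when that job completes and leaves. The two standard policies of this kind, \textsf{RANDOM} and \EQUI, have price of anarchy $\Theta(m)$. The published policies with logarithmic price of anarchy need the processing times of a job even on machines that it did not choose.

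We show that a logarithmic price of anarchy requires no such knowledge. We give a randomized, anonymous, non-clairvoyant policy under which every Nash equilibrium, pure or mixed, has expected makespan $O(\log m)$ times the optimum, whatever the number of jobs. For mixed equilibria and a policy common to all machines, this is optimal up to a factor $O(\log\log m)$. The result answers questions of Cohen, D\"urr and Thang.

We also show that every deterministic non-clairvoyant policy that is anonymous, or that never idles, has price of anarchy $\Omega(m)$. Hence \EQUI\ is asymptotically optimal in both classes, and among anonymous policies randomization gives an exponential improvement.
\end{abstract}

\section{Introduction}

When the users of a distributed system choose their own servers, the outcome can be much worse than a centrally planned one. The \emph{price of anarchy}~\cite{KP} measures this loss. A designer who cannot assign the jobs can still decide how each machine treats the jobs that come to it. Such a collection of rules is a \emph{coordination mechanism}~\cite{CKN}. On unrelated machines, the best published mechanisms delay a job according to how much faster it could have run elsewhere. They rely on data that a machine cannot verify and that the owner of the job has a reason to misreport.

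Cohen, D\"urr and Thang~\cite{CDT} asked how well one can do if the machines are told no processing times at all. They proved that equal time-sharing has price of anarchy $\Theta(m)$. They left open whether a polylogarithmic bound is possible, even for a preemptive randomized policy that knows the processing times on its own machine. In this paper we obtain a logarithmic bound without any of this information.

\subsection{Preliminaries}

\paragraph{Scheduling}
There are $n$ jobs and $m\ge2$ machines. Job $i$ has processing time, or \emph{size}, $p_{i,j}\in(0,\infty]$ on machine $j$. It can use only the machines on which its size is finite, and there is at least one of these. The \emph{load} of a machine is the total size of its jobs. We write $\OPT$ for the least possible maximum load of an assignment. The \emph{makespan} of a schedule is its largest completion time, so idle time counts in the social cost.

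\paragraph{Policies}
A policy decides at every moment how the CPU of a machine is shared among its jobs. It may preempt, idle and toss coins, and it must eventually complete every job. A \emph{local} policy may read the sizes of its jobs on all machines. A \emph{strongly local} policy may read their sizes on its own machine only.

A \emph{non-clairvoyant} policy reads no size. It sees the names of its jobs, which are distinct integers, and it notices when a job completes. Formally, for every outcome of the coins, the schedule up to time $t$ does not change if the sizes of the jobs unfinished at $t$ are replaced by any values larger than the service they have received. A job completes as soon as it has received its size, so the machine cannot hold back a finished job. It follows that enlarging a job never makes it complete earlier.

A policy is \emph{anonymous} if it treats the jobs symmetrically, ignoring their names. In particular, a deterministic anonymous non-clairvoyant policy serves all unfinished jobs at the same rate. A policy is \emph{non-idling} if it uses the whole CPU as long as some job is unfinished.

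\paragraph{Scheduling game}
In a \emph{strategy profile} $\pi$, job $i$ chooses machine $j$ with probability $\pi_{i,j}$, independently of the other jobs. The profile is \emph{pure} if every $\pi_{i,j}$ is $0$ or $1$. The \emph{cost} $c_{i,j}$ is the expected completion time of $i$ if it chooses $j$ while the others follow $\pi$. Let $c_i=\min_j c_{i,j}$. The profile is a \emph{Nash equilibrium} if $c_{i,j}=c_i$ whenever $\pi_{i,j}>0$. Every finite game has one~\cite{Nash}. The \emph{price of anarchy} (PoA) is the worst ratio of the expected makespan of an equilibrium to $\OPT$. The \emph{pure} PoA considers pure equilibria only.

\paragraph{Example}
For a set $S$ of jobs on machine $j$, define the \emph{truncated load}
\[
 C_S(y)=\sum_{i\in S}\min\{p_{i,j},y\}.
\]
The policy \EQUI\ divides the CPU equally among the unfinished jobs, and so completes job $i$ at time $C_S(p_{i,j})$. When jobs have release times, the rule \SETF\ (shortest elapsed time first, see~\cite{KalP}) divides the CPU equally among those released unfinished jobs that have received the least service. To run either rule \emph{with quota} $q$ means that a job is dropped once it has received service $q$.

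\paragraph{Tail bounds}
Write $a^+=\max\{a,0\}$. Let $Z$ be a sum of independent random variables with values in $[0,x]$, and let $\mu=\E Z$. We use the Chernoff bounds
\begin{align}
 \Pr[Z\ge a]&\le e^{-a/(6x)}\qquad\text{for } a\ge 2\mu, \label{eq:up}\\
 \Pr[Z\le \mu/2]&\le e^{-\mu/(8x)}, \label{eq:down}
\end{align}
and the bound $\operatorname{Var}Z\le x\mu$. Moreover, any random variable $V$ satisfies
\begin{equation}\label{eq:var}
 \E(V-\E V-a)^+\le \operatorname{Var}V/a\qquad\text{for } a>0 .
\end{equation}

\subsection{Previous and related work}

Coordination mechanisms are due to Christodoulou, Koutsoupias and Nanavati~\cite{CKN}, whose model allows a machine to insert delays. For unrelated machines, Immorlica, Li, Mirrokni and Schulz~\cite{ILMS} proved linear bounds for shortest-first (\textsf{SPT}) and for random order (\textsf{RANDOM}). Azar, Fleischer, Jain, Mirrokni and Svitkina~\cite{AFJMS} proved a lower bound of $\Omega(m)$ for strongly local ordering policies that satisfy independence of irrelevant alternatives. They also gave a local policy with pure PoA $O(\log m)$. Cohen, D\"urr and Thang~\cite{CDT} showed that \EQUI\ induces a potential game with pure PoA between $(m+1)/4$ and $2m$.

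Later progress on the makespan concerned local policies that use preemption and idle time. Caragiannis~\cite{Car} obtained $O(\log m)$ with a potential game, and $O(\log m/\log\log m)$ with a policy for which pure equilibria are not known to exist. His policies take $m$ as a parameter, and without it they give $O(m^\varepsilon)$. Caragiannis and Fanelli~\cite{CF} obtained $O(\log m)$ with an anonymous policy that induces a potential game. Abed and Huang~\cite{AH} proved a lower bound of $\Omega(\log m/\log\log m)$ for symmetric mechanisms under further conditions. Table~\ref{tab} lists these upper bounds. For sums and norms of completion times, see~\cite{CCGMO,BIKM}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
policy & information & PoA & equilibria\\ \hline
\textsf{ACOORD}~\cite{Car}, \textsf{DCOORD}~\cite{CF} & local & $O(\log m)$ & pure\\
\textsf{BCOORD}~\cite{Car} & local & $O(\log m/\log\log m)$ & pure\\
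\textsf{SPT}~\cite{ILMS,AFJMS} & strongly local & $\Theta(m)$ & pure\\
\textsf{RANDOM}~\cite{ILMS}, \EQUI~\cite{CDT} & non-clairvoyant & $\Theta(m)$ & pure\\ \hline
\LOT & non-clairvoyant & $O(\log m)$ & pure and mixed\\ \hline
\end{tabular}
\caption{Price of anarchy on unrelated machines. The last row is proved here.}
\label{tab}
\end{table}

Several of our tools are borrowed. Phases of geometrically growing length are standard in non-clairvoyant scheduling~\cite{SWW}, and random initial delays are standard in routing~\cite{LMR}. Computing a price from a random half of the players and charging it to the other half is the idea of the sampling auctions of Goldberg, Hartline and Wright~\cite{GHW}. Lemma~\ref{lem:few} is a smoothness-type argument~\cite{Rou}, and Lemma~\ref{lem:halve} is a halving argument in the style of~\cite{ANR,ILMS}. Our lower bound arranges the machines in a chain, as do the instances of~\cite{AFJMS,CDT}.

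\subsection{Our contribution}

In Section~\ref{sec:policy} we define an anonymous non-clairvoyant policy called \LOT. In Section~\ref{sec:upper} we prove that its price of anarchy is $O(\log m)$ (Theorem~\ref{thm:main}). If the machines do not even know $m$, the bound is $O(\log m)$ for pure equilibria and $O(\log^2m)$ for mixed ones.

A non-clairvoyant policy is strongly local. It is also truthful, because nothing is announced and padding a job never helps. So the theorem answers two questions of~\cite{CDT}: whether a strongly local policy can have polylogarithmic PoA, and whether a truthful one can have PoA $o(m)$. The bound is nearly optimal. Indeed, if $m$ identical machines use the same strongly local policy, then $m$ unit jobs choosing uniformly form an equilibrium, and its expected maximum load is $\Omega(\log m/\log\log m)$~\cite{KP}.

The idea is as follows. In the bad instance for \EQUI, each machine of a chain raises the cost of the jobs a little above the cost on the previous machine. \LOT\ stops such a chain with a plateau. Random release times make the expected completion time almost equal to a fixed value $\tau$ over a whole range of loads. Above the plateau, a random quota makes a job pay in proportion to its size, at a price that depends on the machine. A machine with a high price collects it from a large volume of jobs, whereas the optimal schedule places a volume of at most $\OPT$ there. In equilibrium the prices must therefore be low on average, and fewer than $m$ jobs can be far above the plateau. A logarithmic bound for these few jobs is then obtained by running \EQUI.

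In Section~\ref{sec:lower} we prove that deterministic non-clairvoyant policies have pure PoA at least $(m-1)/60$ if they are anonymous or non-idling (Theorem~\ref{thm:lower}). The policies may be preemptive and may differ between machines. No independence of irrelevant alternatives is assumed.

We do not prove that \LOT\ always has a \emph{pure} equilibrium. This is why we analyze all mixed equilibria, which always exist. The constants are large, and we have not tried to optimize them.

\section{The \LOT\ policy}\label{sec:policy}

\subsection{Definition}

The policy has a parameter $d\ge32$. Let $R=2^{50}$. Time is divided into \emph{phases}, one for each \emph{scale} $W\in\{R^k:k\in\mathbb Z\}$, in increasing order of scale. For the phase of scale $W$ put
\[
 b=W/d,\qquad w=64W,\qquad H=2^{28}W .
\]
This phase lasts $4w+H$, so it starts at time $T=(4w+H)/(R-1)\le 2^{-20}W$. Let $T'=T+4w\le257W$. For a set $A$ of jobs on the machine, define the \emph{threshold}
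\[
 s(A)=\min\bigl\{b,\ \inf\{y: C_A(y)\ge W\}\bigr\},
\]
where $\inf\emptyset=\infty$. The threshold is positive, and it can only decrease when $A$ grows.

At the start of the phase, the machine puts each of its jobs in class $A$ or class $B$ by a fair coin. It draws an offset $u_i$ uniformly from $[0,w]$ for each job, and one number $U$ uniformly from $[0,1]$. All these choices are independent, also across phases. The phase has three stages.
\begin{enumerate}
\item \emph{Sampling}, during $[T,T+2w]$. Release each $i\in A$ at time $r_i=T+u_i$. Run \SETF\ on $A$ with quota $b$.
\item \emph{Lottery}, during $[T+2w,T']$. Release each $i\in B$ at time $r_i=T+2w+u_i$. Run \SETF\ on $B$ with quota $U\cdot s(A)$.
\item \emph{Sharing}, during $[T',T'+H]$. Run \EQUI\ with quota $b$ on all the jobs, together with two dummy jobs of infinite size.
\end{enumerate}
Every stage is simulated as if no work had been done before it. In particular, jobs that are already complete still take part. Whenever the simulation serves a dummy job, or a portion of a job that was executed earlier, that share of the CPU stays idle. No job is really restarted, and a job completes at the first moment at which some stage has given it its whole size.

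The phases accumulate at time $0$ only to avoid fixing a unit of time. If a lower bound on the sizes is known, the machine can idle through the phases in which $b$ is below that bound, and no completion time changes.

\begin{lemma}
\LOT\ is anonymous and non-clairvoyant.
\end{lemma}
\begin{myproof}
Names are never used. The simulation needs the size of a job only when the simulated service reaches that size, and by then the job has completed. It remains to check that $s=s(A)$ is known at the end of stage~1.

By time $T+w$ all jobs of $A$ are released. From then on, as long as some $i\in A$ has received less than $\min\{p_{i,j},s\}$, \SETF\ spends the whole CPU on jobs that have received less than $s$. The total amount of such work is $C_A(s)\le W\le w$. Hence the service $a_i$ given to $i$ in stage~1 satisfies $\min\{p_{i,j},s\}\le a_i\le p_{i,j}$. Replacing the sizes by the known numbers $a_i$ does not change $C_A$ on $[0,s]$, so it does not change the threshold.
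\end{myproof}

\subsection{The completion time of one job}

Fix a profile $\pi$. The expected truncated load of machine $j$ is
\[
 F_j(y)=\sum_i\pi_{i,j}\min\{p_{i,j},y\}.
\]
This function is continuous, concave and non-decreasing, with $F_j(0)=0$.

Whenever we consider a job $i$ that chooses machine $j$ while the others follow $\pi$, we use the following notation. The size of the job is $x=p_{i,j}$ and its completion time is $Y$, so $c_{i,j}=\E Y$. The sum of $\min\{p_{i',j},x\}$ over the other jobs $i'$ that choose $j$ is $Z$, and $\mu=\E Z$. Thus
\[
 \mu\le F_j(x)\le\mu+x .
\]
All constants hidden in $O(\cdot)$ are absolute. In particular they do not depend on $d$.

If $x\le b$, stage~3 needs time exactly $Z+3x$ to give job $i$ its whole size. So $i$ is complete by the end of the first phase whose scale is at least $Z+dx$. Hence, with certainty,
\begin{equation}\label{eq:crude}
 Y=O(Z+dx).
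\end{equation}

To study stages~1 and~2, fix a phase and condition on the class of $i$. The \emph{truncated run} is \SETF\ on the jobs of this class, released at their offsets, with all sizes truncated to $x$ and with no deadline. Let $u_i+D$ be the time at which $i$ finishes in this run. \SETF\ serves a job beyond $x$ only when no released unfinished job has received less than $x$. Therefore, if the quota of its stage is at least $x$, job $i$ receives its whole size in that stage if and only if $u_i+D\le2w$, and this happens at time $r_i+D$.

In the truncated run, the work released by the other jobs in a fixed interval of length $\ell$ is a sum of independent terms in $[0,x]$. Its mean is at most $\rho\ell$, where $\rho=\mu/(2w)$, with equality if the interval lies in $[0,w]$.

\begin{lemma}\label{lem:flow}
If $\mu\le8W$, then $\E D=O(x)$.
\end{lemma}
\begin{myproof}
Here $\rho\le1/16$. Let $\ell\ge D$ be the length of the maximal busy interval of the truncated run that contains $[u_i,u_i+D]$. The other jobs release work $\ell-x$ in this interval. Suppose that $2^qx\le\ell<2^{q+1}x$ for an integer $q\ge1$. Then they release at least $2^{q-1}x$ within distance $2^{q+1}x$ of $u_i$. Given $u_i$, the mean of this amount is at most $2^{q-2}x$. By~\eqref{eq:up} the event has probability at most $e^{-2^q/12}$. Thus
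$\E D\le 2x+\sum_{q\ge1}2^{q+1}x\,e^{-2^q/12}=O(x)$.
\end{myproof}

The next lemma says that a job is unlikely to slip through an overloaded stage. It is essential that the bound is proportional to the size of the job.

\begin{lemma}\label{lem:early}
Let $t$ be the starting time of stage~1 or stage~3 of some phase. If $\mu\ge16t$, then $\Pr[Y\le t]\le 2^{12}\,xt/\mu^2$.
\end{lemma}
\begin{myproof}
Consider the phases whose first two stages end by time $t$. Their values of $w$ sum to at most $t/4$. Fix one of them, and note that its $\rho$ is at least $32$.

If $i$ completes in stage~1 or~2 of this phase, then $f=u_i+D\le2w$. Since $f\ge x$, there is an integer $q\ge0$ with $2^qx\le f<2^{q+1}x$. Put $v=2^{q-1}x$, so that $v\le f/2\le w$. Job $i$ has maximum size in the truncated run, so under \SETF\ all jobs released before $f$ are finished at time $f$. Hence the other jobs release at most $f<4v\le\rho v/2$ in $[0,v]$. By~\eqref{eq:down} this has probability at most $e^{-\rho2^q/16}$. Independently, we must have $u_i<2^{q+1}x$. Using $e^{-y}\le2/y^2$, the probability that $i$ completes in these two stages is at most
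\[
 \sum_{q\ge0}\frac{2^{q+1}x}{w}\cdot\frac{2^9}{\rho^24^q}
 =\frac{2^{11}x}{w\rho^2}=\frac{2^{13}xw}{\mu^2}.
\]
The sum over all these phases is at most $2^{11}xt/\mu^2$.

If $i$ completes by time $t$ in stage~3 of any phase, then $x\le t$ and $Z\le t\le\mu/2$. This single event has probability at most $e^{-\mu/(8x)}\le2^7x^2/\mu^2\le2^7xt/\mu^2$.
\end{myproof}

\section{Inefficiency of equilibria under the \LOT\ policy}\label{sec:upper}

\noindent\textbf{Summary of results on the price of anarchy:}
{\it On unrelated machines, \LOT\ has the following guarantees.
\begin{enumerate}
\item With $d=32+\lceil\log_2m\rceil$, the PoA is $O(\log m)$.
\item With $d=32$, the policy does not depend on $m$. Its pure PoA is $O(\log m)$ and its PoA is $O(\log^2m)$.
\end{enumerate}}

We first estimate the costs in an arbitrary profile $\pi$, relative to an arbitrary fixed phase. The equilibrium condition is used only in Section~\ref{sec:eq}. Throughout, $K\ge1$ is an absolute constant large enough for Lemmas~\ref{lem:buy} and~\ref{lem:share}.

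\subsection{The price of a machine}

The expected release time of a job in the phase is the same on all machines, namely
\[
 \tau=\E r_i=T+3w/2 .
\]
Let $A_j$ be the random set of jobs that choose $j$ and are put in class $A$. Write $s_j=s(A_j)$ and $s_j^{-i}=s(A_j\setminus\{i\})$, so that $s_j\le s_j^{-i}\le b$. The \emph{price} of machine $j$ is
\[
 \lambda_j=\E[W/s_j]\ \ge\ d .
\]
For a job $i$ that chooses $j$, let $\mathcal L$ be the event that it \emph{loses the lottery}, meaning that it is put in class $B$ and the quota of stage~2 is less than $x$. A job in class $B$ has no influence on this quota. Hence
\begin{equation}\label{eq:lose}
 \Pr[\mathcal L]=\tfrac12\,\E\min\{1,x/s_j^{-i}\}\le\frac{\lambda_jx}{2W}.
\end{equation}
The next two lemmas bound the cost above $\tau$ from both sides.

\begin{lemma}\label{lem:buy}
If $x\le b$, then $c_{i,j}\le\tau+K\lambda_jx$.
\end{lemma}
\begin{myproof}
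Suppose first that $\mu\le8W$. Let $\mathcal F=\mathcal L\cup\{D>w\}$. Outside $\mathcal F$ we have $Y\le r_i+D$. By~\eqref{eq:lose}, Lemma~\ref{lem:flow} and Markov's inequality, $\Pr[\mathcal F]=O(\lambda_jx/W)$. On $\mathcal F$ we use~\eqref{eq:crude} and $dx\le W$, which give $Y=O\bigl(W+(Z-16W)^+\bigr)$. By~\eqref{eq:var}, $\E(Z-16W)^+\le x\mu/(8W)\le x$. Altogether,
\[
 c_{i,j}\le\tau+\E D+O(W)\Pr[\mathcal F]+O(x)\le\tau+O(\lambda_jx).
\]

Now suppose that $\mu>8W$. Choose $y<x$ with $F_j(y)=8W$. The sum $C_{A_j}(y)$ has mean $4W$ and terms at most $y\le W/32$. By~\eqref{eq:down} it exceeds $W$ with probability at least $1/2$, and then $s_j\le y$. So $\lambda_j\ge W/(2y)$. By concavity, $\mu\le F_j(x)\le 8Wx/y\le16\lambda_jx$. Now~\eqref{eq:crude} gives $c_{i,j}=O(\mu+dx)=O(\lambda_jx)$.
\end{myproof}

\begin{lemma}\label{lem:pay}
If $F_j(x)\ge W/4$, then $c_{i,j}\ge\tau+16W\,\E\min\{1,x/s_j^{-i}\}$.
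\end{lemma}
\begin{myproof}
If $x>b$, the job cannot complete before the end of the phase, which is later than $\tau+16W$. So let $x\le b$. Then $\mu\ge W/8\ge16T$, and Lemma~\ref{lem:early} gives
\[
 \Pr[Y\le T]\le2^{18}xT/W^2\le x/(4W).
\]
If $Y>T$, then $Y\ge r_i$. If in addition $\mathcal L$ occurs, then $Y\ge T'\ge r_i+w$. Since $r_i+w\le T'$ always holds, we have in all cases
\[
 Y\ge r_i+w\,\mathbf 1_{\mathcal L}-T'\,\mathbf 1_{\{Y\le T\}} .
\]
Taking expectations and using~\eqref{eq:lose}, we get
\[
 c_{i,j}\ge\tau+32W\,\E\min\{1,x/s_j^{-i}\}-65x .
\]
Finally, $16W\min\{1,x/s_j^{-i}\}\ge16Wx/b=16dx\ge65x$.
\end{myproof}

Define the \emph{revenue} of machine $j$ as $X_j=\sum_i\pi_{i,j}(c_{i,j}-\tau)^+$. A high price forces a high revenue.

\begin{lemma}\label{lem:revenue}
Every machine $j$ satisfies $\lambda_j\le2d+X_j/W$.
\end{lemma}
\begin{myproof}
Let $z=\min\{b,\inf\{y:F_j(y)\ge W\}\}$ and $\bar s=\max\{s_j,z\}$. For $y<z$, the event $s_j<y$ implies $C_{A_j}(y)\ge W$, and $C_{A_j}(y)$ has mean at most $W/2$. By~\eqref{eq:up}, $\Pr[W/s_j>v]\le e^{-v/6}$ for every $v>W/z$. Therefore
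\begin{equation}\label{eq:six}
 \lambda_j=\E[W/\bar s]+\E(W/s_j-W/z)^+\le\E[W/\bar s]+6 .
\end{equation}
If $z=b$, this gives $\lambda_j\le d+6$ and we are done. So assume $z<b$. Then $F_j(z)=W$.

Let $I$ be the set of jobs with $\pi_{i,j}>0$ and $F_j(p_{i,j})\ge W/4$. The remaining jobs contribute less than $W/4$ to the expected load of $j$, as one sees by evaluating $F_j$ at the largest of their sizes with $\pi_{i,j}>0$. Consider
\[
 V=\sum_{i\in I\setminus A_j}\pi_{i,j}\min\{p_{i,j},z\}.
\]
This is a sum of independent terms in $[0,z]$. Each job lies outside $A_j$ with probability at least $1/2$, so $\E V\ge3W/8$. By~\eqref{eq:down},
\[
 \Pr[V\le3W/16]\le e^{-3W/(64z)}\le22z/W .
\]
Since $W/\bar s\le W/z$, this event contributes at most $22$ to $\E[W/\bar s]$.

When $i\notin A_j$ we have $s_j^{-i}=s_j\le\bar s$, and hence $\min\{1,p_{i,j}/s_j^{-i}\}\ge\min\{p_{i,j},z\}/\bar s$. Lemma~\ref{lem:pay} and~\eqref{eq:six} now give
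\[
 X_j\ge16W\,\E[V/\bar s]\ge3W\bigl(\E[W/\bar s]-22\bigr)\ge3W(\lambda_j-28).
\]
So $\lambda_j\le28+X_j/(3W)$, which implies the claim.
\end{myproof}

\subsection{The sharing stage}

For a job whose truncated load is comparable to $H$, the cost is essentially that of \EQUI\ started at time $T'$.

\begin{lemma}\label{lem:share}
\emph{(a)} If $x\le b$ and $F_j(x)\le H/2$, then $c_{i,j}\le T'+F_j(x)+Kx$.

\noindent\emph{(b)} If $F_j(x)\ge H/4$, then $c_{i,j}\ge T'+\min\{F_j(x),H/3\}$.
\end{lemma}
\begin{myproof}
(a) If $Z+3x\le H$, then $Y\le T'+Z+3x$. Otherwise $Z\ge3H/4$. As $\mu\le H/2$, this implies $Z-\mu\ge H/4$ and $Z-\mu\ge Z/3$, so that $Z\le12(Z-\mu)^2/H$. In this case $dx\le W\le Z$, and~\eqref{eq:crude} gives $Y=O((Z-\mu)^2/H)$. Since $\operatorname{Var}Z\le xH/2$, we conclude that $c_{i,j}\le T'+\mu+O(x)$.

(b) If $x>b$, then $Y\ge T'+H$. So let $x\le b$. Then $\mu\ge H/8\ge16T'$, and Lemma~\ref{lem:early} gives $\Pr[Y\le T']\le2^{18}xT'/H^2\le x/(2H)$. If $Y>T'$, then $Y\ge T'+\min\{Z+3x,H\}$. Since $T'+H\le2H$, it follows that
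\[
 c_{i,j}\ge T'+\E\min\{Z+3x,H\}-x .
\]
Choose $\theta\in(0,1]$ so that $Z'=\theta(Z+3x)$ has mean $\nu=\min\{\mu+3x,H/2\}$. Then $\operatorname{Var}Z'\le\theta^2x\mu\le xH/2$, so $\E(Z'-H)^+\le x$ by~\eqref{eq:var}. Thus
\[
 \E\min\{Z+3x,H\}\ge\E\min\{Z',H\}\ge\nu-x .
\]
We obtain $c_{i,j}\ge T'+\min\{\mu+x,\,H/2-2x\}$, which implies the claim.
\end{myproof}

\subsection{Unrelated machines}\label{sec:eq}

From now on $\pi$ is a Nash equilibrium. Fix an optimal assignment, and let $o(i)$ be the machine it gives to job $i$. We work with the first phase whose scale satisfies
\begin{equation}\label{eq:scale}
 W\ge K\,(d+\log_2m)\,\OPT .
\end{equation}
Then $W=O(d+\log m)\,\OPT$, and $p_{i,o(i)}\le K\cdot\OPT\le b$ for every job $i$. Let $n(t)$ be the number of jobs with $c_i>T'+t$. The next lemma removes all dependence on the number of jobs.

\begin{lemma}\label{lem:few}
$n(0)<m$.
\end{lemma}
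\begin{myproof}
Let $X=\sum_jX_j$, which is finite by~\eqref{eq:crude}. In an equilibrium, $X=\sum_i(c_i-\tau)^+$ and $c_i\le c_{i,o(i)}$. Lemmas~\ref{lem:buy} and~\ref{lem:revenue} give
\[
 X\le K\sum_i\lambda_{o(i)}\,p_{i,o(i)}\le K\cdot\OPT\sum_j\lambda_j
 \le\frac Wd\Bigl(2dm+\frac XW\Bigr)=2mW+\frac Xd .
\]
Hence $X\le4mW$. Each job counted by $n(0)$ contributes more than $T'-\tau=160W$ to $X$.
\end{myproof}

\begin{lemma}\label{lem:halve}
Let $\Delta=(K+2)\,\OPT$. If $H/4+\Delta\le t\le H/3$, then $n(t)\le n(t-\Delta)/2$.
\end{lemma}
\begin{myproof}
Let $n_j$ be the number of jobs counted by $n(t)$ that have $o(i)=j$, and fix a machine with $n_j>0$. Each of these jobs has $c_{i,j}>T'+t$, so Lemma~\ref{lem:share}(a) forces $F_j(p_{i,j})>t-K\cdot\OPT$. We can therefore choose $y'<y$ with
\[
 F_j(y')=t-\Delta,\qquad F_j(y)=t-K\cdot\OPT .
\]
The $n_j$ jobs have size greater than $y$ on $j$, and their total size there is at most $\OPT$. So $n_j\le\OPT/y$. On the other hand,
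\[
 2\,\OPT=F_j(y)-F_j(y')\le y\sum_{i:\,p_{i,j}>y'}\pi_{i,j}.
\]
Hence $\sum_{i:\,p_{i,j}>y'}\pi_{i,j}\ge2n_j$.

A job with $p_{i,j}>y'$ and $\pi_{i,j}>0$ has $F_j(p_{i,j})>F_j(y')=t-\Delta\ge H/4$. By Lemma~\ref{lem:share}(b), $c_i=c_{i,j}>T'+t-\Delta$, so the job is counted by $n(t-\Delta)$. Summing over the machines and using $\sum_j\pi_{i,j}=1$ gives $n(t-\Delta)\ge2\sum_jn_j=2n(t)$.
\end{myproof}

\begin{theorem}\label{thm:main}
Consider \LOT\ with parameter $d\ge32$ on $m$ unrelated machines. In every Nash equilibrium, each job has cost $O(d+\log m)\,\OPT$, and the expected makespan is
\[
 O\bigl((d+\log m)^2/d\bigr)\,\OPT .
\]
If the equilibrium is pure, the makespan is $O(d+\log m)\,\OPT$ for every outcome of the coins. In particular, for $d=32+\lceil\log_2m\rceil$ the price of anarchy is $O(\log m)$.
\end{theorem}
\begin{myproof}
Let $t^*=H/4+\lceil\log_2m\rceil\Delta$. By~\eqref{eq:scale}, $t^*\le H/4+3W<H/3$. Lemma~\ref{lem:few} gives $n(H/4)<m$, and $\lceil\log_2m\rceil$ applications of Lemma~\ref{lem:halve} give $n(t^*)<1$. So every job has $c_i<T'+H/3=O(W)$.

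Let $\pi_{i,j}>0$. Then $p_{i,j}\le b$, since otherwise $c_i=c_{i,j}\ge T'+H$. Also $F_j(p_{i,j})<H/3$, by Lemma~\ref{lem:share}(b). Applying this to the largest such job on $j$ shows that the load $\ell_j$ of machine $j$ has mean less than $H/3$. By~\eqref{eq:crude}, the makespan is always $O(\max_j\ell_j+W)$. If the equilibrium is pure, the loads are not random, and this is $O(W)$.

In general, $\ell_j$ is a sum of independent terms in $[0,b]$. By~\eqref{eq:up}, $\Pr[\max_j\ell_j\ge a]\le me^{-a/(6b)}$ for $a\ge H$. Integrating from $a=H+6b\ln m$ gives
\[
 \E\max_j\ell_j\le H+6b(\ln m+1)=O\bigl(W(d+\log m)/d\bigr).
\]
The theorem follows because $W=O(d+\log m)\,\OPT$.
\end{myproof}

\section{Inefficiency of equilibria under deterministic policies}\label{sec:lower}

\noindent\textbf{Summary of results on deterministic policies:}
{\it The best pure PoA on unrelated machines is $\Theta(m)$ in each of the following classes.
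\begin{enumerate}
\item Deterministic non-clairvoyant policies that are anonymous, and may idle.
\item Deterministic non-clairvoyant policies that are non-idling, and may use names.
\end{enumerate}}

\EQUI\ belongs to both classes and has pure PoA at most $2m$~\cite{CDT}, so we only need the lower bound. We show that such a policy has no plateau: from any cost level, one machine suffices to climb by $\delta=1/30$.

Fix a machine and its policy. A \emph{$t$-trap} is a set $S$ of named jobs, with sizes, such that when $S$ is run alone the jobs completing after time $t$ have total size at most~$1$. A name $e$ outside $S$ is \emph{$x$-blocked} if a job of name $e$ and size $x$, added to $S$, completes at time $t+\delta$ or later.

\begin{lemma}\label{lem:trap}
Consider a deterministic non-clairvoyant policy that is anonymous or non-idling. For all $t\ge0$ and $x>0$ there are an integer $N\ge1$ and a number $\gamma>0$ with the following property. For every finite set $P$ of more than $N$ names, some $t$-trap of $N$ jobs with names in $P$ $x$-blocks at least $\gamma(|P|-N)$ names of $P$.
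\end{lemma}
\begin{myproof}
\emph{(Anonymous policies)}\quad Choose an integer $k\ge1/x$. Suppose that the machine has $N$ jobs, all of size at least $1/(2k)$. They are served at the same rate, and none completes before each has received $1/(2k)$. So the time $\theta(N)$ at which this happens depends only on $N$, and $\theta(N)\ge N/(2k)$. Let $N$ be the largest integer $N\ge k$ with $\theta(N)\le t$, or let $N=k$ if there is none. In both cases $\theta(N+1)>t$.

Let $S$ consist of $k$ long jobs of size $1/k$ and $N-k$ short jobs of size $1/(2k)$. Only the long jobs can complete after $t$, so $S$ is a $t$-trap. Now add a job of size $x\ge1/k$. At time $\theta(N+1)$ every job has received $1/(2k)$. The new job cannot complete before the long jobs do, which takes further time at least $1/2$. So every other name is $x$-blocked, and we can take $\gamma=1$.

\smallskip
\emph{(Non-idling policies)}\quad Put $\gamma=\frac14\bigl(\delta/(t+2\delta)\bigr)^2$, and choose $\varepsilon\in(0,x]$ with $e^{-1/(40\varepsilon)}\le\gamma/2$. For an integer $N$ fixed below, define $\sigma$ by $\frac32\sigma(N+1)=t+2\delta$. Draw $N+1$ distinct names uniformly from $P$. Give them independent sizes $\sigma2^g$, where $g$ is a non-negative integer with $\Pr[g\ge r]=4^{-r}$ for $r=0,1,\dots$. Such a size $p$ has mean $\frac32\sigma$ and satisfies $\Pr[p>y]\le\sigma^2/y^2$. Let $e$ be a uniformly random one of these jobs, and let $S$ consist of the others.

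Let $\mathcal E$ be the event that $e$ completes after $t+\delta$ when all $N+1$ jobs are run, and let $\alpha=\Pr[\mathcal E]$. The jobs that complete by time $t+\delta$ have total size at most $t+\delta$. So the remaining ones have expected total size at least $\delta$, and
\[
 \delta\le(N+1)\,\E[p_e\mathbf 1_{\mathcal E}]
 \le(N+1)\int_0^\infty\min\{\alpha,\sigma^2/y^2\}\,dy=\tfrac43(t+2\delta)\sqrt\alpha .
\]
Hence $\alpha\ge2\gamma$.

Call the draw \emph{typical} if all $N+1$ sizes are at most $\varepsilon$ and their sum is at most $t+3\delta$. Since $\sigma=\Theta(1/N)$, a union bound and the weak law of large numbers show that the draw is typical with probability tending to $1$ as $N$ grows. Fix $N$ so that this probability is at least $1-\gamma/2$. This choice does not depend on $P$.

We next bound the probability that the draw is typical but $S$ is not a $t$-trap. Run $S$ alone, and condition on its names and on the schedule and completions up to time $t$. For each unfinished job $i$, let $a_i$ be the least possible size that exceeds the service it has received. By non-clairvoyance, the sizes $p_i$ of the unfinished jobs remain independent, each conditioned only on $p_i\ge a_i$. So each event $p_i\ge2a_i$ has probability $1/4$. Let $G$ be the sum of $a_i$ over the unfinished jobs with $p_i\ge2a_i$.

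Suppose that the draw is typical and $S$ is not a $t$-trap. As the policy never idles, the work left at time $t$ is at most $3\delta=1/10$. Summing over the unfinished jobs, we get
\[
 G\le\sum_i(p_i-a_i)\le\tfrac1{10},\qquad
 \sum_ia_i>1-\tfrac1{10},\qquad \max_ia_i\le\varepsilon .
\]
The last two conditions depend only on what we conditioned on. When they hold, $G$ has conditional mean at least $9/40$. By~\eqref{eq:down}, the event $G\le1/10$ then has probability at most $e^{-1/(40\varepsilon)}\le\gamma/2$.

Therefore, with probability at least $2\gamma-\gamma/2-\gamma/2=\gamma$, the event $\mathcal E$ occurs, $p_e\le x$, and $S$ is a $t$-trap. In that case the name of $e$ is $x$-blocked, because enlarging a job never makes it complete earlier. Given $S$, this name is uniform among the $|P|-N$ unused ones. So some outcome of $S$ has the required property.
\end{myproof}

\begin{theorem}\label{thm:lower}
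Suppose that each machine uses a deterministic non-clairvoyant policy that is anonymous or non-idling. Then some instance has a pure Nash equilibrium of makespan at least $\frac{m-1}{60}\,\OPT$.
\end{theorem}
\begin{myproof}
Put $t_j=(j-1)\delta$. Fix any size $p$. The completion time of a job of size $p$ that is alone on machine $m$ does not depend on its name. Choose the unit of time so that this completion time equals $t_m$.

Let $N_m=1$. For $j=m-1,\dots,1$, put $x_j=1/N_{j+1}$, and let $N_j$ and $\gamma_j$ be given by Lemma~\ref{lem:trap} for the policy of machine $j$, with $t=t_j$ and $x=x_j$. Start from a finite set $P_1$ of names. For $j=1,\dots,m-1$, let $S_j$ be the $t_j$-trap that the lemma finds in $P_j$, and let $P_{j+1}$ be the set of names of $P_j$ that it $x_j$-blocks. Since $|P_{j+1}|\ge\gamma_j(|P_j|-N_j)$, we have $|P_j|>N_j$ for all $j$ if $P_1$ is large enough. Let $S_m$ consist of one job of size $p$ with a name in $P_m$. The sets $S_1,\dots,S_m$ use disjoint names.

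The instance consists of these jobs. A job of $S_j$ has its given size on machine $j$. Call it \emph{mobile} if it completes by time $t_j$ when $S_j$ is run on machine $j$. As $t_1=0$, no job of $S_1$ is mobile. A mobile job of $S_j$ also has size $x_{j-1}$ on machine $j-1$. All other sizes are infinite.

Assign $S_j$ to machine $j$ for every $j$. Only mobile jobs have another choice. A mobile job of $S_j$ has cost at most $t_j$, and on machine $j-1$ it would have cost at least $t_{j-1}+\delta=t_j$. So the assignment is a pure Nash equilibrium. Its makespan is at least $t_m=(m-1)/30$.

Now move every mobile job to its other machine. Machine $j$ keeps a load of at most $1$, and if $j<m$ it receives a load of at most $N_{j+1}x_j=1$. Hence $\OPT\le2$.
\end{myproof}

\section{Conclusion and Open questions}

On unrelated machines, a logarithmic price of anarchy can be reached with no knowledge of the processing times and no job identities. Among anonymous non-clairvoyant policies, randomization is what makes the difference: without it \EQUI\ is asymptotically optimal, and with it the price of anarchy drops from $\Theta(m)$ to $O(\log m)$.

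The main open question is whether a non-clairvoyant policy with polylogarithmic price of anarchy can also guarantee a pure equilibrium, or even induce a potential game. It also remains to close the factor $\log\log m$ between the bounds for mixed equilibria.

Our policy uses both coins and idle time. Can a randomized non-idling policy have price of anarchy $o(m)$? Can a deterministic policy that uses both names and idle time? Theorem~\ref{thm:lower} covers neither case.

\end{document}
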